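\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title[Continuity of superoptimal approximation]
{Continuity of Superoptimal Analytic Approximation: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A\Phi$ denote the superoptimal analytic approximant of a continuous
matrix function $\Phi$ on the unit circle. Peller and Young proved that, for a
large class of function algebras, $\A$ is continuous at $\Phi$ in the norm of
the algebra if no superoptimal singular value of $\Phi$ vanishes and all the
thematic indices equal $1$. We give a short proof, in which the error
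$\Phi-\A\Phi$ is recovered from maximizing vectors of one Hankel operator in a
succession of weighted norms. One of the axioms on the algebra turns out to be
unnecessary. The argument also gives continuity of the superoptimal singular
values, even when some of them are zero.
\end{abstract}

\maketitle

\section{Introduction}

Best uniform approximations by bounded analytic functions are routinely
computed in $H^\infty$ control [F], and so one wants to know that they are
stable under small changes in the data. In the uniform norm they are not [Pa].
For scalar functions $\varphi$, Peller [P] showed that stability is restored in
suitable stronger norms, provided that the largest singular value of the Hankel
operator $H_\varphi$ is simple. The corresponding theorem for matrix functions
is due to Peller and Young [PY4]. Our purpose is to give a simpler proof of it.

We begin with the definitions. Let $M_{m,n}$ be the space of complex
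$m\times n$ matrices; throughout, $m\le n$. The singular values of a matrix $A$
are written $s_0(A)\ge s_1(A)\ge\cdots$, and its transpose is $A^t$. Given
$\Phi\in L^\infty(M_{m,n})$ on the unit circle $\T$, a function
$Q\in H^\infty(M_{m,n})$ is a \emph{superoptimal approximant} of $\Phi$ if it
minimizes lexicographically the sequence
\[
s_j^\infty(\Phi-Q)=\operatorname*{ess\,sup}_{\zeta\in\T}
s_j(\Phi(\zeta)-Q(\zeta)),\qquad j=0,\dots,m-1 .
\]
The terms $t_0\ge\dots\ge t_{m-1}$ of the minimal sequence are the
\emph{superoptimal singular values} of $\Phi$. A continuous $\Phi$ has exactly
one superoptimal approximant [PY1], which we call $\A\Phi$.

Let $\pp_+$ and $\pp_-$ be the orthogonal projections of $L^2$ onto $H^2$ and
$H^2_-=\bar z\overline{H^2}$. The Toeplitz and Hankel operators with symbol
$\Phi$ act on $H^2(\C^n)$ by $T_\Phi f=\pp_+(\Phi f)$ and
$H_\Phi f=\pp_-(\Phi f)$. We consider spaces $X\subset L^2$ of functions on
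$\T$ such that
\begin{itemize}
\item[(A1)] $X$ is invariant under complex conjugation and under $\pp_+$;
\item[(A2)] pointwise multiplication makes $X$ a Banach algebra;
\item[(A3)] the trigonometric polynomials form a dense subset of $X$;
\item[(A4)] all characters of $X$ are evaluations at points of $\T$.
\end{itemize}
Put $X_+=\pp_+X$. In [PY4] there is a fifth axiom, namely
$T_{\bar h}X_+\subset X_+$ for $h\in H^\infty$, which we shall not need. For
matrix functions, membership of $X$ and convergence in $X$ are understood
entrywise.

Point evaluations, being characters, are uniformly bounded on $X$, and so by
(A3) $X$ embeds continuously in $C(\T)$. Conjugation and $\pp_\pm$ are
therefore continuous on $X$, by the closed graph theorem. By (A4) and Cramer's
rule, a square matrix function in $X$ which is invertible at every point of
$\T$ has its inverse in $X$. As in any Banach algebra, inversion is continuous.

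The hypothesis of the theorem concerns a factorization of $\Phi-\A\Phi$. An
$H^\infty$ matrix function $A$ is \emph{co-outer} if $A^tH^2$ is dense in
$H^2$. A unitary-valued function $\begin{pmatrix}v&\bar\alpha\end{pmatrix}$ is
\emph{thematic} if its first column $v$ and the matrix $\alpha$ are co-outer
$H^\infty$ functions. For continuous $\Phi$ there is a \emph{thematic
factorization} [PY1, Theorem 4.1]
\begin{equation}\label{them}
\Phi-\A\Phi=W_0^*\cdots W_{m-1}^*
\begin{pmatrix}\diag(t_0u_0,\dots,t_{m-1}u_{m-1})&0\end{pmatrix}
V_{m-1}^*\cdots V_0^* .
\end{equation}
Here $V_j=\diag(I_j,\tilde V_j)$ and $W_j=\diag(I_j,\tilde W_j)$ with
$\tilde V_j$ and $\tilde W_j^t$ thematic, and the $u_j$ are unimodular
functions. In particular the singular values of $\Phi-\A\Phi$ equal
$t_0,\dots,t_{m-1}$ almost everywhere. For $t_j>0$ the operator $T_{u_j}$ is
Fredholm of positive index $k_j=\dim\Ker T_{u_j}$. The $k_j$ are the
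\emph{indices} of the factorization.

Besides these facts, which are needed to state the theorem, we use two
classical results. The Nehari--Page theorem [Pag] asserts that
\[
\|H_\Psi\|=\min\{\|\Psi-Q\|_\infty:Q\in H^\infty(M_{m,n})\},
\qquad \Psi\in L^\infty(M_{m,n}).
\]
The Wiener--Masani theorem [WM] asserts that if $G\in L^\infty(M_{n,n})$ and
$G\ge\delta I$ for some $\delta>0$, then $G=B^*B$ with
$B,B^{-1}\in H^\infty(M_{n,n})$.

The proof in [PY4], which is the only one known to us, follows the recursive
construction of $\A\Phi$ in [PY2]. This reduces an $m\times n$ problem to an
$(m-1)\times(n-1)$ problem, and every ingredient of the reduction has to be
chosen continuously in $X$: maximizing vectors, their inner and outer factors,
two thematic completions, solutions of two Bezout equations and an
interpolating function. We retain only the maximizing vectors. Instead of
changing the symbol, we change the norm on $H^2(\C^n)$ by a matrix weight.
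Weights were used in this way by Treil [T] to prove uniqueness of $\A\Phi$, and
by Peller and Treil [PT] to characterize the functions $\Phi-\A\Phi$. Another
construction of $\A\Phi$ which avoids computing thematic completions, based on
exterior powers, is given in [CLY].

Section 1 contains the proof of the continuity theorem. In Section 2 we record
what the same argument yields when some superoptimal singular values vanish.

\section{A sufficient condition for continuity}

\begin{thm}\label{main}
Let $X$ satisfy {\rm(A1)--(A4)} and let $\Phi\in X(M_{m,n})$, $m\le n$. Suppose
that $t_{m-1}\ne0$ and that $k_0=\dots=k_{m-1}=1$ in some thematic
factorization of $\Phi-\A\Phi$. Then $\A$ maps a neighbourhood of $\Phi$ in
$X(M_{m,n})$ into $X(M_{m,n})$, and is continuous at $\Phi$ in the norm of $X$.
\end{thm}

In the scalar case one has $\varphi-\A\varphi=(H_\varphi f)/f$ for any
maximizing vector $f$ of $H_\varphi$. We shall use a similar formula,
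\eqref{formula} below, in which $f$ becomes a matrix function. Its columns will
be found one at a time, and will converge by compactness. The hypothesis on the
indices serves to keep them independent at every point of $\T$.

For the moment let $\Phi\in X(M_{m,n})$ be arbitrary. Write $E=\Phi-\A\Phi$ and
$H=H_\Phi=H_E$. As $\Phi$ is continuous, $H$ is compact. For $t>0$ let
$S_t(\zeta)$ be the span of the eigenvectors of $E(\zeta)^*E(\zeta)$ with
eigenvalues at least $t^2$. Almost everywhere, its dimension is the number of
$i$ such that $t_i\ge t$. Put
\[
G_t=\max(E^*E,\,t^2),\qquad R_t=T_{G_t}-H^*H,\qquad N_t=\Ker R_t ,
\]
the maximum being taken in the sense of the functional calculus. For
$f\in H^2(\C^n)$,
\begin{equation}\label{form}
(R_tf,f)=((G_t-E^*E)f,f)+\|\pp_+(Ef)\|_2^2 .
\end{equation}
The matrix $G_t-E^*E$ is positive semidefinite with kernel $S_t$. Hence
$R_t\ge0$ and
\begin{equation}\label{kernel}
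N_t=\{f\in H^2(\C^n):\ f(\zeta)\in S_t(\zeta)\text{ a.e. and }
Ef\in H^2_-(\C^m)\}.
\end{equation}
In particular $N_t$ grows as $t$ decreases. Since $T_{G_t}$ is invertible,
$R_t$ is Fredholm.

Let $0\le j\le m$. By a \emph{$j$-frame} for $\Phi$ we mean a matrix function
$F\in X_+$ with columns $f_0,\dots,f_{j-1}$ such that
\begin{itemize}
\item $t_i>0$ and $f_i\in N_{t_i}$ for $i<j$;
\item $f_0(\zeta),\dots,f_{j-1}(\zeta)$ are linearly independent for every
$\zeta\in\T$.
\end{itemize}
The $0$-frame is empty. Given a $j$-frame and $i\le j$, let $F_i$ consist of
its first $i$ columns, and let
\[
P_i=F_i(F_i^*F_i)^{-1}F_i^*\in X\qquad(P_0=0)
\]
be the pointwise orthogonal projection onto their span. By \eqref{kernel},
$EF=\pp_-(EF)=\pp_-(\Phi F)$, and therefore
\begin{equation}\label{formula}
EP_j=\bigl(\pp_-(\Phi F)\bigr)(F^*F)^{-1}F^* .
\end{equation}

A frame also lets us write the weights without reference to $E$. Fix $i<j$,
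and let $r\le i$ be the number of superoptimal singular values greater than
$t_i$. Almost everywhere, the sum of the eigenspaces of $E^*E$ with eigenvalues
greater than $t_i^2$ has dimension $r$ and contains $f_0,\dots,f_{r-1}$, so it
is their span. The range of the rank one projection $P_{i+1}-P_i$ is orthogonal
to this span and lies in $S_{t_i}$. Thus $E^*E$ acts on it as multiplication by
$t_i^2$. It follows that, for $j<m$, the range of $I-P_j$ is invariant under
$E^*E$, with largest eigenvalue $t_j^2$. Consequently the function
\begin{equation}\label{gamma}
\Gamma(\tau)=\sum_{i<j}t_i^2(P_{i+1}-P_i)+\tau^2(I-P_j)\in X,\qquad\tau\ge0,
\end{equation}
satisfies
\begin{equation}\label{weights}
\Gamma(t_j)\ge E^*E,\qquad
\Gamma(\tau)=G_\tau\quad\text{if }\tau>0\text{ and }t_j\le\tau\le t_{j-1}.
\end{equation}
Here and below $t_{-1}=\infty$.

The first lemma supplies the next column of a frame. It is a form of the
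weighted Nehari argument of [T] and [PT].

\begin{lem}\label{next}
Let $F$ be a $j$-frame for $\Phi$, where $j<m$.

{\rm(a)} If $\tau\ge0$ and $T_{\Gamma(\tau)}\ge H^*H$, then $\tau\ge t_j$.

{\rm(b)} If $t_j>0$, then $\dim N_{t_j}>j$.
\end{lem}

\begin{proof}
(a) Suppose that $\tau<t_j$. Increasing $\tau$ a little, we may assume that
$\tau>0$. Write $\Gamma(\tau)=B^*B$ with $B,B^{-1}\in H^\infty$. The hypothesis
says that $\|Hf\|_2\le\|Bf\|_2$ for all $f\in H^2(\C^n)$, that is,
$\|H_{\Phi B^{-1}}\|\le1$. Choose $Q\in H^\infty$ with
$\|\Phi B^{-1}-Q\|_\infty\le1$. Then
\[
(\Phi-QB)^*(\Phi-QB)\le\Gamma(\tau).
\]
Comparing eigenvalues, we get $s_i^\infty(\Phi-QB)\le t_i$ for $i<j$ and
$s_j^\infty(\Phi-QB)\le\tau<t_j$. This contradicts the lexicographic minimality
of $(t_0,\dots,t_{m-1})$.

(b) Otherwise $f_0,\dots,f_{j-1}$ span $N_{t_j}$, so that multiplication by
$I-P_j$ annihilates $N_{t_j}$. Since $R_{t_j}$ is nonnegative and Fredholm,
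there is $\varepsilon\in(0,t_j^2)$ such that
\[
(R_{t_j}f,f)\ge\varepsilon\dist(f,N_{t_j})^2\ge\varepsilon\|(I-P_j)f\|_2^2,
\qquad f\in H^2(\C^n).
\]
By \eqref{gamma} and \eqref{weights} this means that
$T_{\Gamma(\tau)}\ge H^*H$ for $\tau^2=t_j^2-\varepsilon$, contrary to (a).
\end{proof}

To pass from $H^2$ to $X$ we use the compactness of Hankel operators on both
spaces, as in [PK] and [PY4]. Observe that, for $G\in X(M_{n,n})$, the operator
\[
T_G-H_\Phi^*H_\Phi:\ f\mapsto\pp_+\bigl(Gf-\Phi^*\pp_-(\Phi f)\bigr)
\]
is bounded on $H^2(\C^n)$ and on $X_+(\C^n)$. In both operator norms it depends
continuously on $G,\Phi\in X$.

\begin{lem}\label{regular}
Let $G\in X(M_{n,n})$ be positive definite at every point of $\T$, let
$\Psi\in X(M_{m,n})$ and let $R=T_G-H_\Psi^*H_\Psi$.

{\rm(a)} If $f\in H^2(\C^n)$ and $Rf\in X_+$, then $f\in X_+$.

{\rm(b)} A bounded sequence $f^{(k)}$ in $X_+(\C^n)$ such that
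$Rf^{(k)}\to0$ in $X$ has a subsequence which converges in $X$.
\end{lem}

\begin{proof}
Since $T_Gf=Gf-H_Gf$, we have
\begin{equation}\label{param}
f=T_{G^{-1}}Rf+Kf,\qquad
Kf=\pp_+(G^{-1}H_Gf)+T_{G^{-1}}\pp_+(\Psi^*H_\Psi f).
\end{equation}
In the two factors $H_G$ and $H_\Psi$, replace the symbols by trigonometric
polynomials close to them in $X$. This gives $K=K_0+K_1$, where $K_0$ is a
bounded finite rank operator from $H^2$ into $X_+$, and $K_1$ has arbitrarily
small norm on both $H^2$ and $X_+$. Thus $K$ is compact on $X_+$, and (b)
follows from \eqref{param}. In (a), the function
$h=(I-K_1)f=T_{G^{-1}}Rf+K_0f$ belongs to $X_+$. Hence so does
$f=\sum_{d\ge0}K_1^dh$, the series being convergent in both norms.
\end{proof}

We now bring in the indices, through the condition
\begin{equation}\label{ind}
\text{$E$ has a factorization \eqref{them} with $k_j=1$ whenever $t_j>0$.}
\end{equation}
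It is used only in the following computation of a Toeplitz kernel, of a kind
familiar from [PY1] and [PY3].

\begin{lem}\label{trivial}
Assume \eqref{ind}. If $g\in H^2(\C^n)$, $g(\zeta)\perp\Ker E(\zeta)$ a.e.\ and
$zEg\in H^2_-(\C^m)$, then $g=0$.
\end{lem}

\begin{proof}
Note first that if $v$ is a co-outer column, $\chi\in L^2$ and
$\chi v\in H^2$, then $\chi\in H^2$. Indeed, there are $H^2$ columns $h_l$ with
$v^th_l\to1$ in $H^2$, and then the $H^1$ functions $\chi v^th_l$ tend to
$\chi$ in $L^1$.

We prove the lemma for every function $E$ with a factorization as in
\eqref{ind}, by induction on the number of nonzero $t_j$. If $E=0$, the
orthogonality condition gives $g=0$. Otherwise write
$V_0=\begin{pmatrix}v&\bar\alpha\end{pmatrix}$ and
$W_0^t=\begin{pmatrix}w&\bar\beta\end{pmatrix}$. Then
\[
E=t_0u_0\,\bar wv^*+\beta E_1\alpha^t ,
\]
where $E_1$ has a factorization of the same kind with one nonzero $t_j$ fewer.
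(If $m=1$, then $E_1$ is the zero map on $\C^{n-1}$.) Let
$g_1=\alpha^tg\in H^2$. We have $zE_1g_1=\beta^*zEg\in H^2_-$. Also
$g_1\perp\Ker E_1$ a.e., because $\bar\alpha$ maps $\Ker E_1$ into $\Ker E$. By
induction $g_1=0$.

Hence $g=\chi v$ with $\chi=v^*g$, and $\chi\in H^2$ by the first paragraph.
Moreover $t_0zu_0\chi\bar w=zEg\in H^2_-$, that is,
$\overline{z^2u_0\chi}\,w\in H^2$. Applying the first paragraph to $w$, we find
that $zu_0\chi\in H^2_-$. So both $\chi$ and $z\chi$ lie in the one-dimensional
space $\Ker T_{u_0}$, which forces $\chi=0$.
\end{proof}

The next lemma is the main step. Its conclusion for $t=t_0$ was obtained in
[PY4] by a summation argument in the dual of $X_+$. We obtain it for all $t$ by
exhibiting a bounded function $y$ for which $f^*y$ is a nonzero constant.

\begin{lem}\label{zeros}
Assume \eqref{ind}, and let $t>0$ be such that $G_t\in X$. Then every nonzero
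$f\in N_t$ belongs to $X_+$ and vanishes at no point of $\T$.
\end{lem}

\begin{proof}
By Lemma \ref{regular}(a), $f\in X_+$. Consider
\[
\tilde R=T_{G_t}-H_{z\Phi}^*H_{z\Phi}.
\]
We have $H_{z\Phi}=H_{zE}$, so \eqref{form} holds with $\tilde R$ and $zE$ in
place of $R_t$ and $E$. Thus $\Ker\tilde R$ consists of those $g\in H^2(\C^n)$
for which $g\in S_t$ a.e.\ and $zEg\in H^2_-$. Since $S_t\perp\Ker E$, this
kernel is trivial by Lemma \ref{trivial}. It follows that $f(0)\ne0$, since
otherwise $f/z\in\Ker\tilde R$. It follows also that $\tilde R$, a compact
perturbation of $T_{G_t}$, is invertible on $H^2(\C^n)$.

Let $g$ solve $\tilde Rg=f(0)$, the right side being a constant function. By
Lemma \ref{regular}(a), $g\in X_+$. Hence
\[
y=G_tg-(zE)^*H_{z\Phi}g
\]
is bounded. As $\pp_+y=\tilde Rg=f(0)$, the scalar function $f^*y$ lies in
$\overline{H^1}$ and has mean value $\|f(0)\|^2$. On the other hand
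$G_tf=E^*Ef$ and $zEf\in\overline{H^2}$ by \eqref{kernel}, so that
\[
f^*y=(zEf)^*\bigl(zEg-H_{zE}g\bigr)=(zEf)^*\,\pp_+(zEg)\in H^1 .
\]
Therefore $f^*y$ is the constant $\|f(0)\|^2$. This gives
$\|f(\zeta)\|\ge\|f(0)\|^2/\|y\|_\infty>0$ almost everywhere on $\T$, and
hence everywhere, since $f$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi^{(k)}\to\Phi$ in $X$, and mark the objects belonging to $\Phi^{(k)}$
with a superscript $(k)$. It is enough to find a subsequence along which
$E^{(k)}$ belongs to $X$ and tends to $E$ in $X$. We prove the following by
induction on $j=0,\dots,m$.

\smallskip
\emph{After passage to a subsequence, $t_i^{(k)}\to t_i$ for $i<j$, and there
are $j$-frames $F^{(k)}$ for $\Phi^{(k)}$ which converge in $X$ to a $j$-frame
$F$ for $\Phi$.}
\smallskip

For $j=0$ there is nothing to prove. Suppose that it holds for some $j<m$. The
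numbers $t_j^{(k)}\le\|\Phi^{(k)}\|_\infty$ are bounded, so we may assume that
$t_j^{(k)}\to\tau$, where $\tau\le t_{j-1}$. Since $P_i^{(k)}\to P_i$ in $X$
for $i\le j$, formula \eqref{gamma} shows that
$\Gamma^{(k)}(t_j^{(k)})\to\Gamma(\tau)$ in $X$. Thus
\[
R^{(k)}:=T_{\Gamma^{(k)}(t_j^{(k)})}-H^{(k)*}H^{(k)}
\ \longrightarrow\ R:=T_{\Gamma(\tau)}-H^*H
\]
in the operator norms of both $H^2(\C^n)$ and $X_+(\C^n)$. By \eqref{weights},
$R^{(k)}\ge0$. Hence $R\ge0$, and Lemma \ref{next}(a) gives $\tau\ge t_j$. In
particular $\tau>0$. By \eqref{weights} again, $G_\tau=\Gamma(\tau)\in X$ and
$\Ker R=N_\tau$.

For large $k$ we have $t_j^{(k)}>0$, and so
$\Ker R^{(k)}=N^{(k)}_{t_j^{(k)}}$. By Lemma \ref{next}(b) this space contains
a nonzero function $f_j^{(k)}$ orthogonal in $H^2$ to the columns of $F^{(k)}$.
By Lemma \ref{regular}(a) it lies in $X_+$, and we normalize it by
$\|f_j^{(k)}\|_X=1$. Then
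\[
Rf_j^{(k)}=(R-R^{(k)})f_j^{(k)}\to0\quad\text{in }X .
\]
By Lemma \ref{regular}(b) we may assume that $f_j^{(k)}\to f_j$ in $X$. The
limit is a nonzero element of $N_\tau$, orthogonal in $H^2$ to
$f_0,\dots,f_{j-1}$. These functions also lie in $N_\tau$, because
$\tau\le t_{j-1}$.

Thus $f_0,\dots,f_j$ are linearly independent elements of $N_\tau$. Lemma
\ref{zeros}, applied to their linear combinations, shows that
$f_0(\zeta),\dots,f_j(\zeta)$ are linearly independent for every $\zeta\in\T$.
Hence $\dim S_\tau\ge j+1$ a.e., which means that $t_j\ge\tau$. So $\tau=t_j$,
and $f_0,\dots,f_j$ form a $(j+1)$-frame for $\Phi$. By uniform convergence,
$f_0^{(k)},\dots,f_j^{(k)}$ are independent at every point of $\T$ for large
$k$, and then form a $(j+1)$-frame for $\Phi^{(k)}$. This completes the
induction.

When $j=m$, the ranges of $P_m$ and $P_m^{(k)}$ are a.e.\ the orthogonal
complements of $\Ker E$ and $\Ker E^{(k)}$. Thus $E=EP_m$ and
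$E^{(k)}=E^{(k)}P_m^{(k)}$. By \eqref{formula} these functions belong to $X$,
and
\[
E^{(k)}=\bigl(\pp_-(\Phi^{(k)}F^{(k)})\bigr)(F^{(k)*}F^{(k)})^{-1}F^{(k)*}
\longrightarrow\bigl(\pp_-(\Phi F)\bigr)(F^*F)^{-1}F^*=E
\]
in $X$.
\end{proof}

\section{Convergence of superoptimal singular values}

If $t_{m-1}=0$, then $\A$ can be discontinuous at $\Phi$ in the norm of $X$
[PY4]. In that paper continuity of the $t_j$ is deduced from continuity of
$\A$. It is obtained under \eqref{ind} when either $t_{m-1}\ne0$ or $X$ is the
Besov space $B^1_1$. The argument above treats the $t_j$ directly, and so needs
neither alternative.

\begin{thm}
Let $X$ satisfy {\rm(A1)--(A4)} and let $\Phi\in X(M_{m,n})$, $m\le n$, satisfy
\eqref{ind}. Then every superoptimal singular value is continuous at $\Phi$ in
the norm of $X$. Moreover $\A$ is continuous at $\Phi$ as a map from
$X(M_{m,n})$ to $H^\infty(M_{m,n})$.
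\end{thm}

\begin{proof}
Let $\Phi^{(k)}\to\Phi$ in $X$. Again it is enough to prove convergence along a
subsequence. Let $r$ be the number of nonzero $t_j$. The case $r=m$ is
contained in the preceding proof, so let $r<m$.

The induction in that proof gives convergent $r$-frames, with
$t_i^{(k)}\to t_i$ for $i<r$. Begin one more step, with $t_r^{(k)}\to\tau$. The
assumption $t_j>0$ was used only to ensure that $\tau>0$. So if $\tau>0$, the
step yields $\tau\le t_r=0$, a contradiction. Hence $t_i^{(k)}\to0$ for all
$i\ge r$. Finally, $E^{(k)}P_r^{(k)}\to EP_r=E$ in $X$ by \eqref{formula},
while $\|E^{(k)}(I-P_r^{(k)})\|_\infty=t_r^{(k)}\to0$. Thus
$\|E^{(k)}-E\|_\infty\to0$.
\end{proof}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[CLY] \textsc{D. Chiotis, Z.A. Lykova and N.J. Young}, Exterior products of
operators and superoptimal analytic approximation, \emph{Trans. London Math.
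Soc.} \textbf{8} (2021); arXiv:2004.06415.

[F] \textsc{B. Francis}, ``A Course in $H_\infty$ Control Theory'', Springer,
Berlin, 1987.

[Pag] \textsc{L.B. Page}, Bounded and compact vectorial Hankel operators,
\emph{Trans. Amer. Math. Soc.} \textbf{150} (1970), 529--539.

[Pa] \textsc{M. Papadimitrakis}, Continuity of the operator of best uniform
approximation by bounded analytic functions, \emph{Bull. London Math. Soc.}
\textbf{25} (1993), 44--48.

[P] \textsc{V.V. Peller}, Hankel operators and continuity properties of best
approximation operators, \emph{Leningrad Math. J.} \textbf{2} (1991), 139--160.

[PK] \textsc{V.V. Peller and S.V. Khrushchev}, Hankel operators, best
approximation and stationary Gaussian processes, \emph{Russian Math. Surveys}
\textbf{37}:1 (1982).

[PT] \textsc{V.V. Peller and S.R. Treil}, Very badly approximable matrix
functions, \emph{Selecta Math.} \textbf{11} (2005), 127--154;
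arXiv:math/0303186.

[PY1] \textsc{V.V. Peller and N.J. Young}, Superoptimal analytic approximations
of matrix functions, \emph{J. Funct. Anal.} \textbf{120} (1994), 300--343.

[PY2] \textsc{V.V. Peller and N.J. Young}, Construction of superoptimal
approximants, \emph{Math. Control Signals Systems} \textbf{8} (1995).

[PY3] \textsc{V.V. Peller and N.J. Young}, Superoptimal singular values and
indices of matrix functions, \emph{Integral Equations Operator Theory}
\textbf{20} (1994), 350--363.

[PY4] \textsc{V.V. Peller and N.J. Young}, Continuity properties of best
analytic approximation, \emph{J. Reine Angew. Math.} \textbf{483} (1997),
1--22; arXiv:math/9511214.

[T] \textsc{S.R. Treil}, On superoptimal approximation by analytic and
meromorphic matrix-valued functions, \emph{J. Funct. Anal.} \textbf{131}
(1995), 386--414.

[WM] \textsc{N. Wiener and P. Masani}, The prediction theory of multivariate
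stochastic processes I, II, \emph{Acta Math.} \textbf{98} (1957), 111--150;
\textbf{99} (1958), 93--137.

\endgroup
\end{document}
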